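\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\p}{\varphi}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\xmax}{X_{\max}}
\newcommand{\xmin}{X_{\min}}
\newcommand{\omax}{\Omega_{\max}}
\newcommand{\omin}{\Omega_{\min}}
\DeclareMathOperator{\dom}{dom}
\numberwithin{equation}{section}

\begin{document}

\title[Ver\v{s}ik maps and partial dynamical systems]
{Ver\v{s}ik maps and partial dynamical systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

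\begin{abstract}
A short proof is given of the theorem of Peters and Poon which
identifies the partial homeomorphisms having an AF groupoid with the
Ver\v{s}ik maps, and characterizes them by a recurrence condition.
The ordered Bratteli diagram is written down explicitly, and the
conjugacy is deduced from one order isomorphism.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

A standard $\bZ$-analytic triangular AF algebra is determined by a
single partial homeomorphism of the spectrum of its diagonal. Peters
and Poon \cite{pp} found which partial homeomorphisms occur in this
way. The aim of this note is to prove their theorem with less
machinery.

Let $\p$ be a homeomorphism between open subsets of a compact
zero-dimensional metric space. When is the groupoid of $\p$ an AF
groupoid? By \cite[Theorem 4.6 and Corollary 4.7]{pp}, precisely when
$\p$ is conjugate to the Ver\v{s}ik map of an ordered Bratteli diagram.
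It is equivalent that every forward orbit meet every clopen
neighborhood of the complement of the domain, and also that the same
hold for $\p^{-1}$. No minimality is assumed, and $\p$ need not extend
to a homeomorphism.

The theorem continues the work of Putnam \cite{put}, Poon \cite{poon}
and Herman, Putnam and Skau \cite{hps} on homeomorphisms, and the proof
in \cite{pp} uses their method. Kakutani--Rohlin towers are built from
a return time, using both recurrence conditions. The towers are refined
inductively, and the conjugacy is checked by computing with sums of
heights. Two separate limit arguments show that the recurrence
conditions are equivalent and that Ver\v{s}ik maps satisfy them.
Inductively refined towers are also used by Giordano, Gon\c{c}alves and
Starling \cite{ggs} for a class of minimal partial homeomorphisms, and
by Shimomura \cite{shi} for general homeomorphisms.

Here we regard points as binary sequences. At level $n$ we keep only
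$n$ digits, and cut each orbit after every point which these digits
fail to distinguish from a point outside the domain. The words spelled
by the pieces are the vertices. Erasing one digit and cutting again
gives the edges. Each piece is then order isomorphic to the set of
paths leading to its vertex (Lemma \ref{l:order}), and this one fact
shows that the coding by paths is injective, surjective and
equivariant. There is no refinement procedure and no computation with
heights. Moreover only forward recurrence is used. The equivalences
therefore close up in a cycle of three implications, the backward
condition follows by symmetry, and neither limit argument is needed.

The use of words as vertices is not new. It occurs in the return word
construction of Durand, Host and Skau \cite{dhs}, and Hjorth coded
finite equivalence classes by the first $n$ digits of their members in
the Borel setting (see \cite{tse}). The closest earlier argument is
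that of Downarowicz and Karpel \cite[Section 5]{dk}, for
homeomorphisms. They represent the system by arrays, insert markers
which cut the arrays into rectangles, and then enlarge the rectangles
to overlapping trapezoids, because a path of rectangles may fail to
determine an array. That enlargement does not carry over to a partial
map, where an orbit may stop at the side of a rectangle while nearby
orbits continue. Our words are in effect rectangles, and two choices
make them suffice. A single column, the digits of one point, already
determines that point, so no enlargement is required. The cuts can be
read from the digits, so no markers have to be added.

Section \ref{s:prelim} fixes the terminology. The diagram is
constructed in section \ref{s:pds} (Theorem \ref{t:model}), and the
characterization of AF groupoids follows in section \ref{s:af}
(Corollary \ref{c:af}). These proofs use only the definitions and
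elementary topology.

\section{Preliminaries}\label{s:prelim}

We first recall partial dynamical systems and their groupoids. The
letter $X$ always denotes a nonempty compact metrizable space of
dimension zero. Isolated points are allowed.

\begin{definition}
Given closed sets $\xmax,\xmin\subseteq X$ and a homeomorphism
$\p:X\setminus\xmax\to X\setminus\xmin$, we call $(X,\xmax,\xmin,\p)$ a
\emph{partial dynamical system}. A \emph{conjugacy} onto a second
system $(X',\xmax',\xmin',\p')$ is a homeomorphism $h:X\to X'$ with
$h(\xmax)=\xmax'$, $h(\xmin)=\xmin'$ and $h\circ\p=\p'\circ h$.
\end{definition}

The powers $\p^k$, $k\in\bZ$, are taken on their natural domains, which
are open, and $\p^k(U)$ stands for $\p^k(U\cap\dom\p^k)$. The
\emph{groupoid} of the system is
\[
\cR=\{(x,k,\p^k(x)) : k\in\bZ,\ x\in\dom\p^k\},
\]
with product $(x,k,y)(y,l,z)=(x,k+l,z)$ and the topology inherited from
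$X\times\bZ\times X$. In the absence of periodic points $k$ is
redundant, and $\cR$ is the orbit relation, which is how it is written
in \cite{pp}. In general $k$ must be retained for the theorem to hold:
the identity map of a one-point space has trivial orbit relation, but
it is not a Ver\v{s}ik map.

\begin{definition}
A topological groupoid is \emph{elementary} if it is isomorphic to a
finite disjoint union of groupoids $W\times F\times F$, where $W$ is a
compact zero-dimensional space, $F$ is a finite set, and
$(w,i,j)(w,j,k)=(w,i,k)$. The groupoid $\cR$ is \emph{AF} if it is the
union of an increasing sequence of open elementary subgroupoids, each
containing all the units (cf.\ \cite{ren}, \cite{gps}).
\end{definition}

\section{Ver\v{s}ik maps and partial dynamical systems}\label{s:pds}

An \emph{ordered Bratteli diagram} has finite vertex sets
$V_0,V_1,\dots$, with $V_0$ consisting of one vertex, the root. For
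$n\ge1$ it has a finite edge set $E_n$, surjections $s:E_n\to V_{n-1}$
and $r:E_n\to V_n$, and a linear order on each set $r^{-1}(v)$. A
\emph{path} is a sequence of edges with $r(e_i)=s(e_{i+1})$. The
infinite paths from the root form a compact subspace $\Omega$ of
$\prod_n E_n$. Those with all edges maximal, or all edges minimal, form
the closed sets $\omax$ and $\omin$. The \emph{Ver\v{s}ik map}
\[
\tau:\Omega\setminus\omax\to\Omega\setminus\omin
\]
replaces the first nonmaximal edge of a path by its successor $f$, and
the preceding edges by the unique path of minimal edges from the root
to $s(f)$. It is continuous, and the same rule for the opposite order
gives its inverse. Thus $(\Omega,\omax,\omin,\tau)$ is a partial
dynamical system.

For $v\in V_n$, let $P(v)$ be the set of paths from the root to $v$,
ordered by comparing two paths at the last place where they differ. For
the root it consists of the empty path. If $f_1<\dots<f_m$ are the
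edges with range $v$, then
\begin{equation}\label{e:concat}
P(v)=P(s(f_1))f_1\ \sqcup\ \cdots\ \sqcup\ P(s(f_m))f_m,
\end{equation}
with each part preceding the next. A path is last in $P(v)$ exactly
when all its edges are maximal, and otherwise its successor is given by
the rule defining $\tau$. So for every infinite path $w$ starting at
$v$,
\begin{equation}\label{e:succ}
\tau(pw)=qw\quad\text{whenever $q$ is the successor of $p$ in $P(v)$.}
\end{equation}

For any sequence $x$, of edges or of digits, $x|_n$ will denote its
first $n$ terms.

\subsection{The diagram of a partial dynamical system}

Let $(X,\xmax,\xmin,\p)$ be a partial dynamical system such that
\begin{equation}\label{e:rec}
\bigcup_{k\ge0}\p^{-k}(Z)=X
\quad\text{for every clopen set } Z\supseteq\xmax .
\end{equation}
Then $\xmax\ne\emptyset$, since otherwise we could take $Z=\emptyset$.
Using the indicator functions of a countable clopen base, regard $X$ as
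a closed subset of $\{0,1\}^{\bN}$. Call a finite binary string
\emph{terminal} if some point of $\xmax$ begins with it, and put
\[
Z_n=\{x\in X: x|_n\text{ is terminal}\},\qquad n\ge0 .
\]
These clopen sets decrease, $Z_0=X$, and $\bigcap_n Z_n=\xmax$ because
$\xmax$ is closed.

Let $\theta_n$ be the restriction of $\p$ to $X\setminus Z_n$. The
orbits of $\theta_n$, which partition $X$, will be called
\emph{$n$-blocks}. By \eqref{e:rec} and compactness there is an
$N=N(n)$ such that every point reaches $Z_n$ in fewer than $N$ steps.
Thus $\theta_n^N$ has empty domain, and every $n$-block is a list
\[
B=(x,\p(x),\dots,\p^{\ell}(x)),\qquad 0\le\ell<N,
\]
of distinct points, of which the last and only the last is in $Z_n$. We
order $B$ as listed, and define its \emph{name} to be the list of
strings
\[
(x|_n,\ \p(x)|_n,\ \dots,\ \p^{\ell}(x)|_n).
\]

\begin{lemma}\label{l:local}
The name of the $n$-block containing $x$, and the position of $x$ in
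that block, are locally constant functions of $x$.
\end{lemma}

\begin{proof}
The domain of $\theta_n$ is compact and open. So is its range, since
$\p$ is a homeomorphism between open sets. Hence every power
$\theta_n^k$, $k\in\bZ$, is continuous with clopen domain, and the
function $x\mapsto\theta_n^k(x)|_n$, given a blank value off that
domain, is locally constant. The finitely many such functions with
$|k|<N$ determine the name and the position.
\end{proof}

Let $V_n$ be the finite set of names of $n$-blocks. The $0$-blocks are
single points and all have the same name, so $V_0$ is a singleton. Now
let $n\ge1$, and let $B$ be an $n$-block with name $v$. Cutting $B$
after each of its points in $Z_{n-1}$ splits it into consecutive
$(n-1)$-blocks,
\begin{equation}\label{e:split}
B=B_1\sqcup\dots\sqcup B_m .
\end{equation}
The places of the cuts and the names $v_1,\dots,v_m$ of the pieces
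depend only on $v$, for they are found by the following rule:
\begin{quote}
\emph{Erase the last digit of every entry of $v$, and cut after each
entry which is then terminal.}
\end{quote}
Give $v$ the incoming edges $(v,1)<\dots<(v,m)$, where $(v,j)$ has
source $v_j$. Every $(n-1)$-block lies in an $n$-block, so the source
map is onto, and we have an ordered Bratteli diagram $\fB$.

For $x\in B_j$ put $e_n(x)=(v,j)$. This edge runs from the name of the
$(n-1)$-block of $x$ to the name of its $n$-block. Therefore
\[
h(x)=(e_1(x),e_2(x),\dots)
\]
belongs to the path space $\Omega$ of $\fB$.

\begin{lemma}\label{l:order}
If $B$ is an $n$-block with name $v$, then $x\mapsto h(x)|_n$ is an
order isomorphism of $B$ onto $P(v)$.
\end{lemma}

\begin{proof}
For $n=0$ both sets are singletons. For $n\ge1$ we may assume by
induction that $x\mapsto h(x)|_{n-1}$ is an order isomorphism of each
$B_j$ onto $P(v_j)$. Then $x\mapsto h(x)|_n$ is an order isomorphism of
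$B_j$ onto $P(v_j)(v,j)$. Now compare \eqref{e:split} with
\eqref{e:concat}.
\end{proof}

\begin{theorem}\label{t:model}
Every partial dynamical system satisfying \eqref{e:rec} is conjugate to
the Ver\v{s}ik system of an ordered Bratteli diagram. Specifically, $h$
is a conjugacy onto the system $(\Omega,\omax,\omin,\tau)$ of $\fB$.
\end{theorem}

\begin{proof}
The edge $e_n(x)$ depends only on the name of the $n$-block of $x$ and
the position of $x$ in it. So $h$ is continuous by Lemma \ref{l:local}.
Everything else comes from Lemma \ref{l:order}.

If $h(x)|_n$ is the $i$th element of $P(v)$, then $x$ is the $i$th
point of an $n$-block named $v$, and so $x|_n$ is the $i$th entry of
$v$. Thus $h(x)$ determines every digit of $x$, and $h$ is injective.
Every finite path from the root has the form $h(x)|_n$, so the compact
set $h(X)$ is dense in $\Omega$. Hence $h$ is a homeomorphism onto
$\Omega$.

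If $x\in\xmax$, then $x$ is last in its $n$-block for every $n$. So
every $h(x)|_n$ consists of maximal edges, and $h(x)\in\omax$. If
$x\notin\xmax$, then $x\notin Z_n$ for all large $n$. For these $n$ the
point $\p(x)$ comes immediately after $x$ in its $n$-block, so
$h(\p(x))|_n$ is the successor of $h(x)|_n$. Therefore
$h(x)\notin\omax$, and by \eqref{e:succ}
\[
\tau(h(x))|_n=h(\p(x))|_n\quad\text{for all large } n .
\]
This proves that $h(\xmax)=\omax$ and $\tau\circ h=h\circ\p$. In
particular $h$ carries the range of $\p$ onto the range of $\tau$, and
taking complements gives $h(\xmin)=\omin$.
\end{proof}

\begin{remark}
The sets on which the name and the position are constant are the floors
of a Kakutani--Rohlin partition, so $\fB$ is a diagram of the
classical kind. The saving is that each level is defined outright,
without reference to the earlier ones, and that Lemma \ref{l:order}
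takes the place of the computations with floors.
\end{remark}

\begin{remark}
Let $f$ be a homeomorphism of $X$, and $A$ a closed set each of whose
clopen neighborhoods meets every forward orbit. Applying the theorem to
the restriction of $f$ to $X\setminus A$, we find that $hfh^{-1}$ is a
homeomorphism extending $\tau$. For $f$ minimal and $A$ a point, this
gives the existence of the model in \cite{hps}.
\end{remark}

\begin{example}
Let $X=\{0,1,2,\dots,\infty\}$ be the one-point compactification of the
nonnegative integers, and let $\p(k)=k+1$ for finite $k$. Here
$\xmax=\{\infty\}$ and $\xmin=\{0,\infty\}$, so $\p$ does not extend to
a homeomorphism. Code $k$ by $k$ ones followed by zeros, and $\infty$ by
$111\cdots$. The $n$-blocks are $(0,1,\dots,n)$, with a name $a_n$, and
the remaining single points, which share a name $b_n$. The root is
$a_0=b_0$. For instance $a_2=(00,10,11)$, and the rule cuts this into
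$a_1=(0,1)$ and $b_1=(1)$. In general $a_n$ receives a first edge from
$a_{n-1}$ and a second from $b_{n-1}$, while $b_n$ receives one edge
from $b_{n-1}$.
\end{example}

\section{AF groupoids and recurrence}\label{s:af}

We can now prove the full characterization, \cite[Corollary 4.7]{pp}.
The argument for (2) $\Longrightarrow$ (1) is the usual one for tail
equivalence (cf.\ \cite{ren}, \cite{gps}).

\begin{corollary}\label{c:af}
For a partial dynamical system $(X,\xmax,\xmin,\p)$ with groupoid
$\cR$, these four conditions are equivalent:
\begin{enumerate}
\item $\cR$ is AF;
\item the system is conjugate to the Ver\v{s}ik system of an ordered
Bratteli diagram;
\item $\bigcup_{k\ge0}\p^{k}(U)=X$ for every clopen $U\supseteq\xmin$;
\item $\bigcup_{k\ge0}\p^{-k}(Z)=X$ for every clopen $Z\supseteq\xmax$.
\end{enumerate}
\end{corollary}

\begin{proof}
(4) $\Longrightarrow$ (2). This is Theorem \ref{t:model}.

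(2) $\Longrightarrow$ (1). Conjugate systems have isomorphic groupoids,
so we may take $\p=\tau$. Let $\cR_n$ be the subgroupoid generated by
the units and the triples $(\xi,1,\tau(\xi))$ for which $\xi|_n$
contains a nonmaximal edge. These subgroupoids increase, and their
union is $\cR$. By \eqref{e:succ}, $\cR_n$ consists of the triples
\[
(p_iw,\ j-i,\ p_jw),
\]
where $v\in V_n$, the paths $p_i$ and $p_j$ are the $i$th and $j$th
elements of $P(v)$, and $w$ lies in the compact space $W_v$ of infinite
paths starting at $v$. For fixed $v,i,j$ these triples form the part of
the graph of $\tau^{j-i}$ over the clopen set $p_iW_v$, which is an open
copy of $W_v$ in $\cR$. Hence $\cR_n$ is open, and isomorphic to the
elementary groupoid $\bigsqcup_{v\in V_n}W_v\times P(v)\times P(v)$.

(1) $\Longrightarrow$ (4). Write $\cR$ as an increasing union of open
elementary subgroupoids $\cR_n$, and let $Z\supseteq\xmax$ be clopen.
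The set $\{(y,1,\p(y)):y\in X\setminus Z\}$ is compact, so it lies in
some $\cR_n$. If the forward orbit of a point $x$ missed $Z$, it would
miss $\xmax$ and so continue forever. By taking products, $\cR_n$ would
contain $(x,k,\p^k(x))$ for every $k\ge1$. But in an elementary groupoid
only finitely many elements begin at a given unit.

(1) $\Longleftrightarrow$ (3). The map $(x,k,y)\mapsto(x,-k,y)$ is an
isomorphism of $\cR$ onto the groupoid of $(X,\xmin,\xmax,\p^{-1})$.
Condition (4) for that system is condition (3) for ours, so the
equivalence of (1) and (4), already proved, applies.
\end{proof}

\begin{remark}
A groupoid is sometimes called AF as soon as its C$^*$-algebra is AF
\cite{pz}. The corollary holds with that meaning as well; for
restrictions of homeomorphisms compare \cite{poon}. In one direction, an
AF groupoid in our sense has an AF C$^*$-algebra
\cite[Proposition III.1.15]{ren}. In the other, suppose (4) fails, so
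that some forward orbit stays in a compact subset of $\dom\p$. Its
$\omega$-limit set $K$ is a nonempty compact subset of $\dom\p$ with
$\p(K)=K$. Restriction to $K$ then maps $\mathrm{C}^*(\cR)$ onto
$C(K)\rtimes_\p\bZ$. By the Pimsner--Voiculescu sequence \cite{pv}, the
group $K_1$ of this crossed product maps onto the subgroup of
$K_0(C(K))$ fixed by $\p$, which contains $[1]\ne0$. Every quotient of
an AF algebra has $K_1=0$, so $\mathrm{C}^*(\cR)$ is not AF.
\end{remark}

\end{document}
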